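\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
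\newcommand{\bW}{\mathbf{W}}
\newcommand{\ufr}{\mathbf{u}_\mathrm{fr}}
\newcommand{\uwt}{\mathbf{u}_\mathrm{wt}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\afr}{\mathcal{A}_\mathrm{fr}}
\newcommand{\lfr}{\mathcal{L}_\mathrm{fr}}
\newcommand{\lwt}{\mathcal{L}_\mathrm{wt}}
\newcommand{\lhat}{\hat{\mathcal{L}}_\mathrm{wt}}
\newcommand{\lamwt}{\lambda_\mathrm{wt}}
\newcommand{\etalin}{\eta_\mathrm{lin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle\xi\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the stability of pulled pattern-forming fronts\\[3pt] in the FitzHugh--Nagumo system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
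Avery, Carter, de Rijk, and Scheel proved that pulled fronts with a periodic wave train in their wake are nonlinearly stable in the FitzHugh--Nagumo system, with sharp decay rates. We give a short proof of their theorem, with the same hypotheses and conclusions. The problem has two marginally stable modes, and we never analyze them together. In a norm that discounts the wake exponentially, only the mode in the leading edge is visible, and perturbations decay locally like $t^{-3/2}$. Without the weight, the same perturbation solves the equation for perturbations of the wave train, with a localized forcing of that size. We treat this forced problem by comparison with a wave train modulated in both phase and wave number, which keeps the equation semilinear. The proof needs no pointwise Green's function bounds, no change of the spatial variable, and no nonlinear damping estimate.
\end{abstract}

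\section{Introduction}

A localized disturbance of an unstable state typically grows and spreads behind a front. In a pattern-forming system, this front fixes both a speed and the wave number of the pattern it deposits. The marginal stability conjecture predicts both from spectral information \cite{vS}. For pulled fronts with a constant state in the wake it was proved in \cite{AS22}, building on sharp decay estimates for perturbations of the front. For pulled fronts with a periodic wake, such estimates were obtained by Avery, Carter, de Rijk, and Scheel \cite{ACRS}. To our knowledge, theirs is the only previous proof, and later work on pushed fronts \cite{ACR} extends the same techniques. Our purpose is to obtain these estimates by a much shorter route.

We consider the FitzHugh--Nagumo system for $\bu=(u_1,u_2)^\top$ in a frame $\xi=x-ct$,
\begin{equation}\label{e:fhn}
\bu_t=D\bu_{\xi\xi}+c\bu_\xi+F(\bu),\qquad
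D=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
F(\bu)=\begin{pmatrix}f(u_1)-u_2\\ \eps(u_1-\gamma u_2)\end{pmatrix},
\end{equation}
where $f(u)=u(u+a)(1-u-a)$.

\paragraph{Existence of pulled fronts.} The fronts were constructed by Carter and Scheel. We use the following part of their result, with the asymptotics recorded in \cite[Theorem 1.1]{ACRS}.

\begin{theorem}[Existence of pulled fronts {\cite[Lemma 2.1, Theorem 1.2]{CS}}]\label{t:ex}
Let $(3-\sqrt6)/6<a<\frac12$ and $0<\gamma<4$, and let $\eps>0$ be sufficiently small. There are a speed $c=c_\mathrm{lin}$ and a rate $\etalin$, tending to $2\sqrt{a(1-a)}$ and $\sqrt{a(1-a)}$ as $\eps\to0$, such that $-\etalin$ is a double root of $\nu\mapsto\det(D\nu^2+c\nu+F'(0))$. At this speed, \eqref{e:fhn} has smooth stationary solutions $\ufr$ and $\uwt$, with $\uwt$ nonconstant and $L$-periodic, such that for some $\eta_0>0$
\begin{equation}\label{e:asy}
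\ufr(\xi)=\mathrm O(\xi\re^{-\etalin\xi})\quad(\xi\to\infty),\qquad
\ufr(\xi)-\uwt(\xi)=\mathrm O(\re^{\eta_0\xi})\quad(\xi\to-\infty).
\end{equation}
\end{theorem}

By the traveling-wave equation, \eqref{e:asy} also holds for all derivatives. We fix such a front. As in \cite{ACRS}, $\eps$ is taken small enough for the description of the leading edge in Lemma~\ref{l:edge} to hold.

\paragraph{Nonlinear stability of pulled fronts --- main result.} Suppose that the wave train is diffusively stable, that its group velocity points away from the interface, and that the front has no unstable eigenvalue and no resonance at the origin. Then small localized perturbations of $\ufr$ decay uniformly like $t^{-1/2}$. The rate improves to $t^{-1}$ after a phase modulation supported in the wake, and to $t^{-3/2}$ in the leading edge. The precise statement is Theorem~\ref{t:main}.

\section{Overview, challenges, setup, and main result}

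\subsection{Linear diffusive stability}

Once the leading edge has been stabilized by the optimal exponential weight, two curves of essential spectrum touch the origin. One comes from the rest state and carries a branch point. The other comes from the wave train. The linear analysis in \cite{ACRS} resolves both modes and their interaction in a single decomposition of the resolvent, and estimates the pieces along several families of contours.

We use two norms instead. Write $\bu=\ufr+\bw$. A weight that decays like $\re^{\eta\xi}$ in the wake moves the spectrum of the wave train into the open left half-plane. The linear problem is then that of an ordinary pulled front, with local decay rate $t^{-3/2}$. The weighted nonlinearity is the product of the weighted perturbation and the unweighted one, so it is harmless as long as $\bw$ stays small. To control $\bw$ itself, we observe that $\uwt+\bw$ solves \eqref{e:fhn} on the whole line, up to an error of size $|\ufr-\uwt||\bw|$. The weighted estimate makes this error $\mathrm O(t^{-3/2})$ in $L^1$. We therefore need only the linearization about the wave train, to which Bloch theory applies.

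This two-norm scheme is the one Eckmann and Schneider \cite{ES} used for supercritical fronts in the Swift--Hohenberg equation; see also \cite{PW,GSU}. There the weighted norm decays exponentially. Gar\'enaux \cite{Ga} used two norms for a critical front followed by Turing patterns, showing that the wake remains bounded. In \cite[Section 2.1]{ACRS}, weights in the wake were set aside as incompatible with the nonlinear argument, and the method of \cite{ES} as apparently not extending to critical fronts. We show that the rate $t^{-3/2}$ is enough for that method to give all the sharp estimates. For the weighted linear problem we use the far-field/core ansatz of Avery and Scheel \cite{AS21}, and for high frequencies the argument of Pr\"uss \cite{Pr}.

\subsection{Nonlinear diffusive stability}

The slow decay in the wake is carried by a phase $\varphi$, with $\|\varphi\|_{L^2}\sim t^{-1/4}$. If one subtracts $\uwt(\xi+\varphi)$, the remainder solves a semilinear equation but decays only like $t^{-3/4}$ in $L^2$. Its product with $\varphi$ is then of size $t^{-1}$ in $L^1$, which is not integrable in time. The usual remedy is to put the phase into the argument of the solution \cite{JZ}. This makes the equation quasilinear, and \cite{ACRS} recovers the lost derivatives through the damping estimates of \cite{Zu}.

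We subtract one more term, $\bq(\xi+\varphi)\varphi_\xi$, which accounts for the change in local wave number. The remainder now decays like $t^{-5/4}$, its product with $\varphi$ like $t^{-3/2}$, and the semilinear equation closes. The wave number correction is classical \cite{DSSS}. It appears in the refined perturbation variables of \cite{dR,AdR}, where it is used together with the change of variables rather than in place of it. We define $\varphi$ by a Duhamel formula with a temporal cutoff, as in \cite{JZ,ACRS}. The cutoff allows us to construct $\varphi$ step by step in time, a device also used in \cite{dRvW}.

\subsection{Function spaces and notation}

We write $\jx=1+|\xi|$, $\be_1=(1,0)^\top$, and $\|\cdot\|_p$ for the $L^p$-norm. Smooth functions that are bounded together with all their derivatives form the class $C_b^\infty$. We set
\[
X=H^3(\R)\times H^2(\R),\qquad
\|\bg\|_{L^1_{0,1}}=\|\bg\|_{L^1(\R_-)}+\|\jx\bg\|_{L^1(\R_+)},\qquad
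\|\bg\|_Z=\|\bg\|_X+\|\jx\bg\|_{L^1(\R_+)},
\]
and let $Z\subset X$ be the space on which the last norm is finite. Spaces are complexified in spectral arguments. We fix a smooth cutoff $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We also fix a smooth nondecreasing weight $\omega$ with $\omega=1$ for $\xi\le0$ and $\omega=\re^{\etalin\xi}$ for $\xi\ge1$. Constants implied by $\lesssim$ are independent of time, of the spectral parameter, and of the data.

\subsection{Spectral assumptions}

The linearizations about the front and the wave train are
\[
\afr=D\partial_\xi^2+c\partial_\xi+F'(\ufr),\qquad \lfr=\omega\afr\omega^{-1},\qquad \lwt=D\partial_\xi^2+c\partial_\xi+F'(\uwt).
\]
The Bloch operators $\lhat(\nu)=\re^{-\nu\xi}\lwt\re^{\nu\xi}$ act on $L$-periodic functions. We denote $L^2$-spectra by $\Sigma$. The following three hypotheses are those of \cite{ACRS}.

\begin{hyp}[Diffusive stability of the wave train]\label{h:1}
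We have $\Sigma(\lwt)\subset\{\Re\lambda<0\}\cup\{0\}$. For some $\theta>0$, $\Re\Sigma(\lhat(\ri k))\le-\theta k^2$ for all $|k|\le\pi/L$. The eigenvalue $0$ of $\lhat(0)$ is algebraically simple.
\end{hyp}

For small $\nu$, this eigenvalue continues to an analytic simple eigenvalue $\lamwt(\nu)$ with a smooth periodic eigenfunction $\bp(\cdot,\nu)$. Both may be taken real for real $\nu$, with
\begin{equation}\label{e:exp}
\lamwt(\nu)=-c_g\nu+\mathrm O(\nu^2),\qquad \bp(\cdot,\nu)=\uwt'+\nu\bq+\mathrm O(\nu^2).
\end{equation}
This defines the group velocity\footnote{This is the convention used in the proofs of \cite{ACRS}. The integral formula for $c_g$ in the arXiv version of that paper evaluates to $\lamwt'(0)$ and should carry a minus sign.} $c_g$ and the periodic function $\bq$. At order $\nu$, the eigenvalue equation reads
\begin{equation}\label{e:q}
\lwt\bq+2D\uwt''+c\uwt'=-c_g\uwt'.
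\end{equation}

\begin{hyp}[Outgoing group velocity]\label{h:2}
We have $c_g<0$.
\end{hyp}

\begin{hyp}[No unstable eigenvalue or resonance]\label{h:3}
The operator $\lfr$ on $L^2$ has no eigenvalue with $\Re\lambda\ge0$, and the only bounded solution of $\lfr\bv=0$ is zero.
\end{hyp}

For $(3-\sqrt5)/6<a<\frac12$ these hypotheses are verified in \cite{CS,ACRSwt,ACRSsp}.

\subsection{Main result --- precise statement}

\begin{theorem}[Nonlinear stability \cite{ACRS}]\label{t:main}
Let $\ufr$ be a front from Theorem~\ref{t:ex} satisfying Hypotheses~\ref{h:1}--\ref{h:3}. There are $M,\delta>0$ with the following property. If
\[
E_0:=\|\omega\bw_0\|_{L^1_{0,1}}+\|\omega\bw_0\|_X<\delta,
\]
then \eqref{e:fhn} has a unique global solution $\bu=\ufr+\bw$ with $\bw(0)=\bw_0$ and $\omega\bw\in C([0,\infty),X)\cap C^1([0,\infty),H^1)$. Moreover, there is a real function $\psi\in C^\infty([0,\infty)\times\R)$ with $\psi(0)=0$, $\operatorname{supp}\psi(t)\subset(-\infty,0]$, and $\partial_t^j\psi(t)\in H^\ell$ for all $j,\ell$, such that $\bv(t)=\omega\big(\bu(t)-\ufr(\cdot+\psi(\cdot,t))\big)$ and $\bw(t)$ satisfy
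\begin{align}
\|\omega\bw\|_X+\|\psi\|_2&\le\frac{ME_0}{(1+t)^{1/4}},&
\|\omega\bw\|_\infty+\|\psi\|_\infty&\le\frac{ME_0}{(1+t)^{1/2}},\label{e:m1}\\
\|\bv\|_X+\|(\psi_\xi,\psi_t)\|_X&\le\frac{ME_0}{(1+t)^{3/4}},&
\|\bv\|_\infty+\|(\psi_\xi,\psi_t)\|_\infty&\le\frac{ME_0}{1+t},\label{e:m2}
\end{align}
and
\begin{equation}\label{e:m3}
\sup_{\xi\ge1}\frac{\omega(\xi)}{1+\xi}|\bw(\xi,t)|\le\frac{ME_0}{(1+t)^{3/2}}
\end{equation}
for all $t\ge0$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{s:spec} fixes the weight in the wake and locates the spectrum. Sections~\ref{s:contour} and~\ref{s:res} treat high and low frequencies, and Section~\ref{s:lin} derives the two linear estimates. Sections~\ref{s:scheme} and~\ref{s:proof} contain the nonlinear argument. Besides Theorem~\ref{t:ex}, we quote only standard facts on semigroups, Bloch transforms, and exponential dichotomies.

\section{Spectral and Fredholm properties}\label{s:spec}

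For a rate $0<\eta\le\etalin/3$, to be fixed in Section~\ref{s:wake}, set
\[
\varrho(\xi)=\re^{\eta\xi}+\re^{\etalin\xi},\qquad \mcl=\varrho\afr\varrho^{-1}.
\]

\subsection{High frequencies}

\begin{lemma}[Generation and resolvent bound]\label{l:hf}
Let $\mathcal B$ be $\mcl$, $\lfr$, or $\lwt$. Then $\mathcal B$ generates a $C_0$-semigroup on $H^1$, with domain $X$, which restricts to a $C_0$-semigroup on $X$. There is $R>0$, independent of $\eta$, such that $(\lambda-\mathcal B)^{-1}$ exists and is uniformly bounded on $H^1$ and on $X$ for $\Re\lambda\ge-\eps\gamma/2$, $|\lambda|\ge R$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\{\varrho,\omega,1\}$ be the corresponding weight. Then $\vartheta'/\vartheta$ is nonnegative and lies in $C_b^\infty$, with bounds uniform in $\eta$. We have
\[
\mathcal B=\begin{pmatrix}\partial_\xi^2+B_1&-1\\ \eps&T\end{pmatrix},\qquad T=c\vartheta\partial_\xi\vartheta^{-1}-\eps\gamma,\qquad
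(\re^{tT}g)(\xi)=\re^{-\eps\gamma t}\frac{\vartheta(\xi)}{\vartheta(\xi+ct)}\,g(\xi+ct),
\]
where $B_1$ has order one. The diagonal entries are generators and the other two are bounded, so $\mathcal B$ is a generator. The quotient in $\re^{tT}$ is at most $1$, and its $\xi$-derivative is bounded uniformly in $t\ge0$. Hence $(\lambda-T)^{-1}$ is uniformly bounded on $H^1$ for $\Re\lambda\ge-\eps\gamma/2$. Eliminating $u_2=(\lambda-T)^{-1}(g_2+\eps u_1)$ from $(\lambda-\mathcal B)\bu=\bg$ leaves
\[
\big(\lambda-\partial_\xi^2-B_1+\eps(\lambda-T)^{-1}\big)u_1=g_1-(\lambda-T)^{-1}g_2.
\]
For large $|\lambda|$ in this half-plane, $\|(\lambda-\partial_\xi^2)^{-1}\|_{H^1\to H^2}\lesssim|\lambda|^{-1/2}$, so a Neumann series solves this equation with a uniform bound. The statements on $X$ follow because its norm is equivalent to the graph norm of $\mathcal B$.
\end{proof}

\subsection{Essential spectrum in the wake}\label{s:wake}

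Let $\mathcal B=\vartheta\afr\vartheta^{-1}$, where $\vartheta'/\vartheta\in C_b^\infty$ has limits at $\pm\infty$. The equation $\mathcal B\bu=\lambda\bu$ is a first-order system for $(u_1,u_1',u_2)$, asymptotically periodic at $-\infty$ and asymptotically constant at $+\infty$. We call the Floquet exponents, respectively eigenvalues, of the limiting systems the \emph{spatial exponents}. A weight with exponential rate $\eta'$ adds $\eta'$ to them. We use two standard consequences of the theory of exponential dichotomies \cite{Co,Pa,Sa}.
\begin{itemize}
\item[(D1)] Suppose no exponent at $-\infty$ lies on $\ri\R$. Then the solutions bounded on $\R_-$ decay exponentially, and the dimension of the space they form is the number of these exponents with positive real part.
\item[(D2)] Suppose no exponent at either end lies on $\ri\R$. Then $\lambda-\mathcal B\colon X\to H^1$ is Fredholm of index $s_+-s_-$, where $s_\pm$ is the number of exponents at $\pm\infty$ with negative real part.
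\end{itemize}

\begin{lemma}[Floquet exponents]\label{l:floq}
Let $r_1\le r_2\le r_3$ be the real parts of the Floquet exponents of $\lwt\bu=\lambda\bu$. If $\Re\lambda\ge0$ and $\lambda\ne0$, then $r_1<0<r_2$. If $\lambda=0$, then $r_1<0=r_2<r_3$.
\end{lemma}

\begin{proof}
On the connected set $\{\Re\lambda\ge0\}\setminus\{0\}$, no $r_j$ vanishes, by Hypothesis~\ref{h:1}. It therefore suffices to count signs for large real $\lambda$. There we may scale $F'(\uwt)$ down to zero without creating an imaginary exponent, because $\Re\langle(D(\partial_\xi+\ri k)^2+c(\partial_\xi+\ri k))\bu,\bu\rangle\le0$ for periodic $\bu$. The exponents become $\lambda/c$ and the roots of $\nu^2+c\nu=\lambda$. Exactly one of them is negative.

At $\lambda=0$, Hypothesis~\ref{h:1} shows that the only Floquet multiplier on the unit circle is $1$, and that it is geometrically simple. A Jordan block would give a solution $\xi\uwt'+\tilde\bq$ with $\tilde\bq$ periodic. Then \eqref{e:q} would give $\lhat(0)(\tilde\bq-\bq)=c_g\uwt'\ne0$, contradicting algebraic simplicity. So exactly one $r_j$ vanishes. By \eqref{e:exp}, the corresponding exponent continues as $-\lambda/c_g+\mathrm O(\lambda^2)$, which is positive for small $\lambda>0$. Hence $j=2$.
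\end{proof}

By compactness, we can now fix $0<\eta<\min\{\eta_0,\etalin/3\}$ such that $r_1<-\eta$ whenever $\Re\lambda\ge0$ and $|\lambda|\le R$. For these $\lambda$, and for all $\lambda$ near $0$, the operator $\mcl$ has $s_-=1$ and no imaginary exponent at $-\infty$.

\subsection{Essential spectrum in the leading edge}

As $\xi\to\infty$, the coefficients of $\mcl$ and their derivatives converge, with error $\mathrm O(\re^{-2\eta\xi})$, to those of
\[
\mcl_+=\begin{pmatrix}\partial_\xi^2+b\partial_\xi+a_0&-1\\ \eps&c\partial_\xi-\beta\end{pmatrix},
\]
where $b=c-2\etalin$, $a_0=\etalin^2-c\etalin+f'(0)$, and $\beta=c\etalin+\eps\gamma$. The exponents at $+\infty$ are the roots $\nu$ of
\[
d(\lambda,\nu)=(\lambda+\beta-c\nu)(\lambda-\nu^2-b\nu-a_0)+\eps.
\]

\begin{lemma}[Spatial eigenvalues]\label{l:edge}
For small $\sigma\in\C$ we have $d(\sigma^2,\nu)=c(\nu-\nu_-)(\nu-\nu_+)(\nu-\nu_3)$, with roots analytic in $\sigma$ and
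\[
\nu_\pm=\pm\nu_1\sigma+\mathrm O(\sigma^2),\qquad \nu_1>0,\qquad \nu_3(0)>0.
\]
If $\Re\lambda\ge0$ and $\lambda\neq0$, then $d(\lambda,\cdot)$ has no imaginary root, and $s_+=1$.
\end{lemma}

\begin{proof}
Put $\kappa=\eps/\beta^2$ and $s=\lambda-c\nu$. The double root condition $d(0,0)=\partial_\nu d(0,0)=0$ says that $a_0=\kappa\beta$ and $b=\kappa c$. Therefore
\[
d(\lambda,\nu)=(\beta+s)\big((1-\kappa)\lambda-\nu^2\big)+\kappa s^2.
\]
As $\eps\to0$, both $\beta$ and $c$ have positive limits and $\kappa\to0$. Thus $\nu_3(0)=(\beta-\kappa c^2)/c>0$. At $\sigma=0$, the polynomial $\sigma^{-2}d(\sigma^2,\sigma\tilde\nu)$ equals $\beta(1-\kappa)-(\beta-\kappa c^2)\tilde\nu^2$, which has two simple real roots $\pm\nu_1$. The implicit function theorem gives the first claim.

For $\Re\lambda\ge0$ and $\nu=\ri k$ we have $\Re s\ge0$, so
\[
\frac{|s|^2}{|\beta+s|}\le\min\Big\{|s|,\frac{|s|^2}\beta\Big\}\le2|\lambda|+\frac{4c^2k^2}\beta,\qquad
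|(1-\kappa)\lambda+k^2|\ge\frac{(1-\kappa)|\lambda|+k^2}{\sqrt2}.
\]
For small $\kappa$, it follows that $d(\lambda,\ri k)=0$ only if $\lambda=k=0$. Hence $s_+$ is constant on $\{\Re\lambda\ge0\}\setminus\{0\}$, and it equals $1$ for small $\lambda>0$.
\end{proof}

\subsection{Spectrum of the weighted linearization}

\begin{prop}\label{p:spec}
Every $\lambda\ne0$ with $\Re\lambda\ge0$ lies in the resolvent set of $\mcl$. The only bounded solution of $\mcl\bz=0$ is zero.
\end{prop}

\begin{proof}
By Lemma~\ref{l:hf} we may assume $|\lambda|\le R$. Let $V$ be the space of solutions of $\afr\bw=\lambda\bw$ for which $\re^{\eta\xi}\bw$ is bounded on $\R_-$. By (D1) and the choice of $\eta$, $\dim V=2$.

If $\lambda\ne0$, then (D1) without a weight gives two independent solutions that decay exponentially at $-\infty$. They span $V$. So an eigenfunction $\bz\in X$ of $\mcl$ would yield an $L^2$-eigenfunction $\omega\varrho^{-1}\bz$ of $\lfr$, which Hypothesis~\ref{h:3} excludes. Since $\lambda-\mcl$ has index $1-1=0$, it is invertible.

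If $\lambda=0$, then (D1) with a small negative rate gives one solution that decays at $-\infty$, and $\ufr'$ is a bounded solution that does not. These two span $V$. So a bounded solution of $\mcl\bz=0$ yields a bounded solution $\omega\varrho^{-1}\bz$ for $\lfr$, which vanishes by Hypothesis~\ref{h:3}.
\end{proof}

\section{Contour integral representation of semigroups}\label{s:contour}

On a Hilbert space, a resolvent bound is enough to discard high frequencies. We include the proof of the following version of the Gearhart--Pr\"uss theorem \cite{Pr}.

\begin{lemma}\label{l:gp}
Let $B$ generate a $C_0$-semigroup on a Hilbert space, and let $\mu>0$ and $\tau\ge0$. Let $\Gamma$ be a piecewise smooth simple arc in $\{\Re\lambda\ge-\mu\}$ from $-\mu-\ri\tau$ to $-\mu+\ri\tau$, or the point $-\mu$ if $\tau=0$. Extend $\Gamma$ by the two half-lines $\{\Re\lambda=-\mu,\ |\Im\lambda|\ge\tau\}$. If $\mathsf R(\lambda)=(\lambda-B)^{-1}$ exists and is bounded on and to the right of the extended curve, then
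\[
\Big\|\re^{tB}-\frac1{2\pi\ri}\int_\Gamma\re^{\lambda t}\mathsf R(\lambda)\de\lambda\Big\|\lesssim\re^{-\mu t},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Only $t\ge1$ needs proof. Take a line $\Re\lambda=x_0$ to the right of $\Gamma$ and of the growth bound. On it, $\mathsf R(\lambda)g$ is the Fourier transform of $\re^{-x_0t}\re^{tB}g\,1_{t>0}$. It therefore tends to zero at infinity and, by Plancherel's theorem, has $L^2$-norm $\lesssim\|g\|$. The same holds for $\mathsf R(\lambda)^*h$. By the resolvent identity,
\[
\|\mathsf R(x+\ri s)g\|\lesssim\|\mathsf R(x_0+\ri s)g\|
\]
throughout the given region for $x\le x_0$, and likewise for the adjoint. Hence $\langle\mathsf R^2g,h\rangle=\langle\mathsf Rg,\mathsf R^*h\rangle$ has $L^1$-norm $\lesssim\|g\|\|h\|$ on the line and on both half-lines, and it tends to zero at infinity in between. Since $\mathsf R^2$ is the Laplace transform of $t\re^{tB}$, Fourier inversion and a shift of contour give
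\[
t\langle\re^{tB}g,h\rangle=\frac1{2\pi\ri}\int_\Gamma\re^{\lambda t}\langle\mathsf R(\lambda)^2g,h\rangle\de\lambda+\mathrm O\big(\re^{-\mu t}\|g\|\|h\|\big).
\]
Integrate by parts using $\mathsf R^2=-\mathsf R'$, and divide by $t$.
\end{proof}

\section{Resolvent analysis near the origin}\label{s:res}

We measure local decay in the norm
\[
\|\bz\|_\loc=\|\jx^{-1}\bz\|_\infty+\|\re^{\eta\xi}\varrho^{-1}\bz\|_X\lesssim\|\bz\|_X.
\]
Let $S=\{\sigma\in\C:|\sigma|\le\sigma_0,\ |\arg\sigma|\le3\pi/8\}$, including $0$. For small $\sigma_0$, Lemma~\ref{l:edge} gives $-\Re\nu_-\gtrsim|\sigma|$, $\Re\nu_+\gtrsim|\sigma|$, and $\Re\nu_3\gtrsim1$ on $S$.

\begin{prop}[Resolvent near the branch point]\label{p:res}
If $\sigma_0$ is small, then $\sigma^2$ lies in the resolvent set of $\mcl$ for all $\sigma\in S\setminus\{0\}$. For each $\bg\in Z$ there is $\bz_0$ with $\|\bz_0\|_\loc\lesssim\|\bg\|_Z$ such that $\bz_\sigma=(\sigma^2-\mcl)^{-1}\bg$ satisfies
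\begin{equation}\label{e:res}
|\sigma|^{1/2}\|\bz_\sigma\|_X+\|\bz_\sigma\|_\infty+|\sigma|^{-1}\|\bz_\sigma-\bz_0\|_\loc\lesssim\|\bg\|_Z.
\end{equation}
\end{prop}

\begin{proof}
Normalize $\|\bg\|_Z=1$. Call a family $(y_\sigma)_{\sigma\in S}$ of functions on $\R_+$ \emph{controlled} if
\[
|\sigma|^{1/2}\|y_\sigma\|_2+\|y_\sigma\|_\infty+|\sigma|^{-1}\|\jx^{-1}(y_\sigma-y_0)\|_\infty\lesssim1\qquad(\sigma\ne0).
\]
Families that are bounded and Lipschitz with values in $H^1(\R_+)$ are controlled. So are linear combinations of controlled families with coefficients Lipschitz in $\sigma$. A vector family is called controlled if its first component is controlled with three derivatives and its second with two. We will repeatedly use that $|\re^z-1|\le|z|$ for $\Re z\le0$.

\emph{Step 1: the far field.} The equation $(\sigma^2-\mcl_+)\by=\bg$ is equivalent to
\begin{equation}\label{e:scalar}
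d(\sigma^2,\partial_\xi)y_1=(\sigma^2+\beta-c\partial_\xi)g_1-g_2,\qquad y_2=g_1+(\partial_\xi^2+b\partial_\xi+a_0-\sigma^2)y_1.
\end{equation}
We solve it on $\R_+$ by inverting the three factors of $d$ in turn:
\begin{gather*}
A_\sigma(\xi)=-g_1(\xi)-\frac1c\int_\xi^\infty\re^{\nu_3(\xi-s)}\big[(\sigma^2+\beta-c\nu_3)g_1-g_2\big](s)\de s,\\
B_\sigma(\xi)=-\int_\xi^\infty\re^{\nu_+(\xi-s)}A_\sigma(s)\de s,\qquad
y_{1,\sigma}(\xi)=\int_0^\xi\re^{\nu_-(\xi-s)}B_\sigma(s)\de s.
\end{gather*}
Since $\Re\nu_3\gtrsim1$, the family $A_\sigma$ is bounded and Lipschitz in $\sigma$, both in $H^3(\R_+)$ and in $L^1(\R_+,\jx\de\xi)$. Thus $A_\sigma$, $A_\sigma'$, and $A_\sigma''$ are controlled. Next, $|B_\sigma(\xi)|\le\int_\xi^\infty|A_\sigma|$ is bounded in $L^1\cap L^\infty$, and
\[
\|B_\sigma-B_0\|_\infty\le|\nu_+|\,\|\jx A_\sigma\|_1+\|A_\sigma-A_0\|_1\lesssim|\sigma|.
\]
So $B_\sigma$ is controlled. Young's inequality gives $\|y_{1,\sigma}\|_\infty\lesssim1$ and $\|y_{1,\sigma}\|_2\lesssim|\sigma|^{-1/2}$, while
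\[
|y_{1,\sigma}(\xi)-y_{1,0}(\xi)|\le\xi\|B_\sigma-B_0\|_\infty+|\nu_-|\,\xi\|B_0\|_1\lesssim|\sigma|\xi.
\]
So $y_{1,\sigma}$ is controlled. The identities $y_1'=\nu_-y_1+B$ and $B'=\nu_+B+A$ extend this to its first four derivatives. By \eqref{e:scalar}, the vector family $\by_\sigma$ is controlled. So is the solution
\[
\bh_\sigma=\re^{\nu_-\xi}\big(1,\ \nu_-^2+b\nu_-+a_0-\sigma^2\big)^\top
\]
of the homogeneous equation.

\emph{Step 2: the core.} Let $X_\eta$ and $H^1_\eta$ consist of the functions whose product with $1+\re^{\eta\xi}$ lies in $X$ and $H^1$, respectively. We seek
\begin{equation}\label{e:ansatz}
\bz_\sigma=\chi\by_\sigma+\alpha_\sigma\chi\bh_\sigma+\bv_\sigma,\qquad \alpha_\sigma\in\C,\quad \bv_\sigma\in X_\eta.
\end{equation}
With $\mathcal K=\chi\mcl_+-\mcl\chi$, the equation $(\sigma^2-\mcl)\bz_\sigma=\bg$ becomes
\begin{equation}\label{e:core}
\mathcal T_\sigma(\bv_\sigma,\alpha_\sigma):=(\sigma^2-\mcl)\bv_\sigma+\alpha_\sigma\mathcal K\bh_\sigma=(1-\chi)\bg-\mathcal K\by_\sigma.
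\end{equation}
The operator $\mathcal K$ has order one in the first component and order zero in the second. Its coefficients are supported in $\R_+$ and are $\mathrm O(\re^{-2\eta\xi})$ with all derivatives. Hence $\mathcal K\by_\sigma$ and $\mathcal K\bh_\sigma$ are bounded in $H^1_\eta$, and they differ from their values at $\sigma=0$ by $\mathrm O(|\sigma|)$. In particular, $\mathcal T_\sigma=\mathcal T_0+\mathrm O(|\sigma|)$ as operators $X_\eta\times\C\to H^1_\eta$.

At $\lambda=0$, the additional weight shifts the exponents at $+\infty$ to $\eta,\eta,\nu_3+\eta$. By (D2), $\mcl\colon X_\eta\to H^1_\eta$ has index $0-1$, so $\mathcal T_0$ has index $0$. If $\mathcal T_0(\bv,\alpha)=0$, then $\bv+\alpha\chi\bh_0$ is a bounded solution of $\mcl\bz=0$, and it vanishes by Proposition~\ref{p:spec}. Since $\bh_0$ is a nonzero constant and $\bv$ decays, $\alpha=0$ and $\bv=0$. Thus $\mathcal T_0$ is invertible, and so is $\mathcal T_\sigma$ for small $\sigma$. The solution of \eqref{e:core} is bounded in $X_\eta\times\C$ and differs from its value at $\sigma=0$ by $\mathrm O(|\sigma|)$.

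\emph{Step 3: conclusion.} Each term in \eqref{e:ansatz} now satisfies the stated bounds, because $\re^{\eta\xi}\varrho^{-1}$ decays exponentially on $\R_+$. For $\sigma\in S\setminus\{0\}$, the operator $\sigma^2-\mcl\colon X\to H^1$ is Fredholm of index $0$ by (D2). Its closed range contains the dense subspace $Z$, so it is invertible.
\end{proof}

\section{Linear estimates}\label{s:lin}

\begin{prop}[The front]\label{p:front}
For $\bg\in Z$ and $t\ge0$,
\[
(1+t)^{3/4}\|\re^{t\mcl}\bg\|_X+(1+t)\|\re^{t\mcl}\bg\|_\infty+(1+t)^{3/2}\|\re^{t\mcl}\bg\|_\loc\lesssim\|\bg\|_Z.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:hf}, Propositions~\ref{p:spec} and~\ref{p:res}, and compactness, there is a small $\mu>0$ such that the resolvent of $\mcl$ exists on $\{\lambda\neq0:\Re\lambda\ge-\mu,\ |\arg\lambda|\le3\pi/4\}$ and is bounded there away from $0$. Let $\Gamma$ consist of the segments from $-\mu-\ri\mu$ to $0$ and from $0$ to $-\mu+\ri\mu$. Apply Lemma~\ref{l:gp} on $X$, with $\Gamma$ indented by a small circular arc to the right of $0$. By \eqref{e:res} we may shrink the arc to a point, and we obtain
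\[
\re^{t\mcl}\bg=\frac1{2\pi\ri}\int_\Gamma\re^{\lambda t}\bz_{\sqrt\lambda}\de\lambda+\mathrm O_X\big(\re^{-\mu t}\|\bg\|_X\big).
\]
For $r>-1$ we have $\int_\Gamma|\re^{\lambda t}||\lambda|^r|\mathrm d\lambda|\lesssim(1+t)^{-1-r}$. The first two bounds follow from \eqref{e:res} with $r=-\frac14$ and $r=0$. For the third, subtract $\bz_0$, use $\int_\Gamma\re^{\lambda t}\de\lambda=\mathrm O(\re^{-\mu t})$, and take $r=\frac12$.
\end{proof}

We turn to the wave train. Let $\bp^*(\cdot,\nu)$ be the periodic eigenfunction of the transpose of $\lhat(\nu)$ for the eigenvalue $\lamwt(\nu)$, normalized by $\frac1L\int_0^L\bp^*\cdot\bp\de\xi=1$. Fix a small $k_0>0$, and define
\begin{gather*}
a_\bg(k)=\int_\R\re^{-\ri k\xi}\bp^*(\xi,\ri k)\cdot\bg(\xi)\de\xi,\qquad
s_p(t)\bg=\frac{\chi(t-1)}{2\pi}\int_{-k_0}^{k_0}\re^{\ri k\xi+\lamwt(\ri k)t}a_\bg(k)\de k,\\
S_r(t)=\re^{t\lwt}-\uwt's_p(t)-\bq\,\partial_\xi s_p(t).
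\end{gather*}
We have $|a_\bg(k)|\lesssim\|\bg\|_1$. The operator $s_p(t)\colon L^1\to H^\ell$ is smooth in $t$ for every $\ell$, vanishes for $t\le1$, and maps real functions to real functions.

\begin{prop}[The wave train]\label{p:wt}
For $\bg\in L^1\cap X$, $t\ge0$, and $j=0,1,2$,
\begin{align*}
\|\partial_\xi^js_p(t)\bg\|_2&\lesssim(1+t)^{-1/4-j/2}\|\bg\|_1,\\
\|(\partial_t+c_g\partial_\xi)s_p(t)\bg\|_2+\|S_r(t)\bg\|_X&\lesssim(1+t)^{-5/4}\|\bg\|_{L^1\cap X}.
\end{align*}
\end{prop}

\begin{proof}
All terms are bounded for $t\le2$, so let $t\ge2$. The estimates on $s_p$ follow from Plancherel's theorem, the expansion $\lamwt(\ri k)+\ri c_gk=\mathrm O(k^2)$, and
\begin{equation}\label{e:gauss}
\big\||k|^j\re^{\lamwt(\ri k)t}\big\|_{L^2(-k_0,k_0)}\le\big\||k|^j\re^{-\theta k^2t}\big\|_{L^2(\R)}\lesssim t^{-1/4-j/2}.
\end{equation}

The Bloch transform identifies $H^\ell(\R)$ with $L^2((-\pi/L,\pi/L),H^\ell_\mathrm{per})$, up to equivalence of norms, and turns $\lwt$ into the family $\lhat(\ri k)$ \cite{RS}. Let $P$ act on the fiber $k$ as the spectral projection for $\lamwt(\ri k)$ if $|k|\le k_0$, and as zero otherwise. Then $P$ is bounded on $X$ and commutes with the semigroup.

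Let $\Re\lambda\ge0$. By Hypothesis~\ref{h:1}, the fiber resolvents exist on the kernels of these projections. They are continuous in $k$ on each of the compact sets $|k|\le k_0$ and $k_0\le|k|\le\pi/L$, hence bounded. So $\lambda-\lwt$ is invertible on $\ker P$ in $L^2$ and, by regularity for the ODE, in $X$. By Lemma~\ref{l:hf}, this resolvent is bounded on $\{\Re\lambda\ge0\}$, and therefore on $\{\Re\lambda\ge-\mu\}$ for some $\mu>0$. Lemma~\ref{l:gp} with $\tau=0$ gives $\|\re^{t\lwt}(1-P)\|_{X\to X}\lesssim\re^{-\mu t}$. Finally,
\[
S_r(t)\bg=\re^{t\lwt}(1-P)\bg+\frac1{2\pi}\int_{-k_0}^{k_0}\re^{\ri k\xi+\lamwt(\ri k)t}\big[\bp(\xi,\ri k)-\uwt'(\xi)-\ri k\bq(\xi)\big]a_\bg(k)\de k.
\]
By \eqref{e:exp}, the bracket is $\mathrm O(k^2)$ in $H^3_\mathrm{per}$. Now \eqref{e:gauss} with $j=2$ completes the proof.
\end{proof}

\section{Nonlinear iteration scheme and nonlinear estimates}\label{s:scheme}

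The equation for $\omega\bw$ has linear part $\lfr$. Its nonlinearity is a polynomial in $\omega w_1$ with coefficients in $C_b^\infty$, and is therefore smooth on both $X$ and $H^1$. By Lemma~\ref{l:hf} and standard semigroup theory \cite[Section 6.1]{Pz}, there is a unique maximal solution
\[
\omega\bw\in C([0,T_{\max}),X)\cap C^1([0,T_{\max}),H^1),
\]
and $T_{\max}=\infty$ if $\|\omega\bw\|_X$ stays bounded. Since $1/\omega$ and $\varrho/\omega$ lie in $C_b^\infty$, the functions $\bw$ and $\bz=\varrho\bw$ have the same regularity. We derive one equation for each.

\subsection{The weighted perturbation}

The function $\bz$ solves
\begin{equation}\label{e:z}
\bz_t=\mcl\bz+\bn,\qquad \bn=\varrho w_1^2\big(\tfrac12f''(u_{\mathrm{fr},1})-w_1\big)\be_1.
\end{equation}

\subsection{The modulated perturbation}

Set $\bd=\ufr-\uwt$ and $\bU=\uwt+\bw$. Since $f'''=-6$, we have, on the whole line,
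\begin{equation}\label{e:U}
\bU_t=D\bU_{\xi\xi}+c\bU_\xi+F(\bU)+\bG-3d_1w_1^2\be_1,\qquad \bG=\big(F'(\ufr)-F'(\uwt)\big)\bw.
\end{equation}
The functions $\re^{-\eta\xi}\bd$ and $\re^{-\eta\xi}(F'(\ufr)-F'(\uwt))$ decay exponentially at both ends, with all derivatives. As $\bG$ involves only $w_1$, it follows that
\begin{equation}\label{e:G}
\|\bG\|_{L^1\cap X}\lesssim\|\re^{\eta\xi}\bw\|_X.
\end{equation}

For a smooth real phase $\varphi(\xi,t)$, define
\begin{equation}\label{e:W}
\bW=\uwt(\xi+\varphi)+\bq(\xi+\varphi)\varphi_\xi,\qquad \br=\bU-\bW.
\end{equation}
The chain rule, the equation for $\uwt$, and \eqref{e:q} give
\[
\bW_t-D\bW_{\xi\xi}-c\bW_\xi-F(\bW)=\mathcal R_1(\xi+\varphi)+\mathcal R_2(\xi+\varphi),
\]
where
\begin{align*}
\mathcal R_1(y)&=\uwt'\,(\varphi_t+c_g\varphi_\xi)+\bq\,\varphi_{\xi t}-(D\uwt'+2D\bq'+c\bq)\varphi_{\xi\xi}-D\bq\,\varphi_{\xi\xi\xi},\\
\mathcal R_2(y)&=\bq'\varphi_\xi\varphi_t-(D\uwt''+2D\bq''+c\bq')\varphi_\xi^2-D\bq''\varphi_\xi^3-3D\bq'\varphi_\xi\varphi_{\xi\xi}\\
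&\qquad-\big[F(\uwt+\bq\varphi_\xi)-F(\uwt)-F'(\uwt)\bq\varphi_\xi\big].
\end{align*}
Here the periodic coefficients are evaluated at $y$, and the derivatives of $\varphi$ at $(\xi,t)$. Again by \eqref{e:q}, we have $(\partial_t-\lwt)(\uwt'\varphi+\bq\varphi_\xi)=\mathcal R_1(\xi)$. Combining these identities with \eqref{e:U} yields
\begin{equation}\label{e:r}
(\partial_t-\lwt)\big(\br+\uwt'\varphi+\bq\varphi_\xi\big)=\bG+\bQ,
\end{equation}
with
\begin{equation}\label{e:Q}
\bQ=\big[\mathcal R_1(\xi)-\mathcal R_1(\xi+\varphi)\big]-\mathcal R_2(\xi+\varphi)+\big[F(\bW+\br)-F(\bW)-F'(\uwt)\br\big]-3d_1w_1^2\be_1.
\end{equation}
No derivative of $\br$ or $\bw$ appears in $\bQ$.

We choose the phase by
\begin{equation}\label{e:phi}
\varphi(t)=s_p(t)\bw_0+\int_0^ts_p(t-s)(\bG+\bQ)(s)\de s.
\end{equation}
Because $s_p$ vanishes on $[0,1]$, we have $\varphi=0$ for $t\le1$, and the right-hand side involves $\varphi$ only up to time $t-1$. So \eqref{e:phi} defines $\varphi$ on $[0,T_{\max})$ explicitly, one unit interval at a time. At each step, $\bG+\bQ$ is continuous with values in $L^1\cap X$, by the product estimates below. Hence $\varphi\in C^\infty([0,T_{\max}),H^\ell)$ for every $\ell$, and derivatives pass under the integral in \eqref{e:phi} without boundary terms. Subtracting $\uwt'\varphi+\bq\varphi_\xi$ from the Duhamel formula for \eqref{e:r} gives
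\begin{equation}\label{e:rD}
\br(t)=S_r(t)\bw_0+\int_0^tS_r(t-s)(\bG+\bQ)(s)\de s.
\end{equation}
The Fourier transform of $\varphi(t)$ is supported in $[-k_0,k_0]$. For $\varphi$ and for any linear combination of its derivatives, the $L^2$-norm therefore controls every $H^\ell$-norm. We use this without further comment.

\begin{lemma}[Nonlinear estimates]\label{l:nl}
Let $N=\|\varphi\|_2+\|\br\|_X$. As long as $N$ is bounded by a fixed constant, we have $\|\bw\|_X\lesssim N$ and
\begin{align*}
\|\bn\|_Z&\lesssim(N+\|\bz\|_X)\,\|\re^{\eta\xi}\bw\|_X,\\
\|\bQ\|_{L^1\cap X}&\lesssim\|\varphi_\xi\|_2^2+N\big(\|\varphi_{\xi\xi}\|_2+\|\varphi_t+c_g\varphi_\xi\|_2+\|\br\|_X+\|\re^{\eta\xi}\bw\|_X\big).
\end{align*}
\end{lemma}

\begin{proof}
We use the product estimate $\|gh\|_{L^1\cap H^3}\lesssim\|g\|_{H^3}\|h\|_{H^3}$. For smooth periodic $g$, we also use $\|g(\cdot+\varphi)-g\|_{H^3}\lesssim\|\varphi\|_2$ and $\|g(\cdot+\varphi)\|_{W^{3,\infty}}\lesssim1$. In particular $\|\bW-\uwt\|_{H^3}\lesssim\|\varphi\|_2$, which bounds $\bw=\br+\bW-\uwt$. Since $\omega/(1+\varrho)\in C_b^\infty$, we also have
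\begin{equation}\label{e:omega}
\|\omega\bw\|_X\lesssim\|\bw\|_X+\|\bz\|_X,\qquad \|\omega\bw\|_\infty\lesssim\|\bw\|_\infty+\|\bz\|_\infty.
\end{equation}

To bound $\bn$, write
\[
\varrho w_1^2=\frac{\varrho\,\re^{-\eta\xi}}{\omega}\,(\omega w_1)(\re^{\eta\xi}w_1).
\]
The first factor lies in $C_b^\infty$ and is $\mathrm O(\re^{-\eta\xi})$ on $\R_+$, so it absorbs the weight $\jx$ in the norm of $Z$.

We bound the four terms of \eqref{e:Q} in order. The first is a sum of products of some $g(\xi)-g(\xi+\varphi)$ with one of
\[
\varphi_t+c_g\varphi_\xi,\qquad \varphi_{\xi\xi},\qquad \varphi_{\xi\xi\xi},\qquad \varphi_{\xi t}=\partial_\xi(\varphi_t+c_g\varphi_\xi)-c_g\varphi_{\xi\xi}.
\]
Its norm is $\lesssim\|\varphi\|_2(\|\varphi_{\xi\xi}\|_2+\|\varphi_t+c_g\varphi_\xi\|_2)$. Each summand of $\mathcal R_2$ contains $\varphi_\xi$ times a further derivative of $\varphi$. So the second term has norm
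\[
\lesssim\|\varphi_\xi\|_2(\|\varphi_\xi\|_2+\|\varphi_t\|_2)\lesssim\|\varphi_\xi\|_2^2+\|\varphi\|_2\|\varphi_t+c_g\varphi_\xi\|_2.
\]
The third term equals $r_1\int_0^1\big(f'(W_1+sr_1)-f'(u_{\mathrm{wt},1})\big)\de s\;\be_1$, and has norm $\lesssim N\|\br\|_X$. The fourth equals $-3(\re^{-\eta\xi}d_1)w_1(\re^{\eta\xi}w_1)\be_1$, and has norm $\lesssim N\|\re^{\eta\xi}\bw\|_X$.
\end{proof}

\section{Nonlinear stability argument}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: global existence and decay.} We may assume $E_0>0$. The function
\[
\zeta(t)=E_0+\sup_{0\le s\le t}(1+s)^{3/2}\big(\|\bn(s)\|_Z+\|\bQ(s)\|_{L^1\cap X}\big)
\]
is continuous and nondecreasing on $[0,T_{\max})$. We have $\|\bz(0)\|_Z+\|\bw_0\|_{L^1\cap X}\lesssim E_0$, and
\[
\int_0^t(1+t-s)^{-r}(1+s)^{-3/2}\de s\lesssim(1+t)^{-r}\qquad\text{for }0\le r\le\tfrac32.
\]
Applying Proposition~\ref{p:front} to the Duhamel formula for \eqref{e:z} therefore gives
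\begin{equation}\label{e:A}
(1+t)^{3/4}\|\bz\|_X+(1+t)\|\bz\|_\infty+(1+t)^{3/2}\big(\|\jx^{-1}\bz\|_\infty+\|\re^{\eta\xi}\bw\|_X\big)\lesssim\zeta(t).
\end{equation}
By \eqref{e:G}, it follows that $\|(\bG+\bQ)(s)\|_{L^1\cap X}\lesssim\zeta(t)(1+s)^{-3/2}$ for $s\le t$. Applying Proposition~\ref{p:wt} to \eqref{e:phi} and \eqref{e:rD} now gives
\begin{equation}\label{e:B}
\sum_{j=0}^2(1+t)^{1/4+j/2}\|\partial_\xi^j\varphi\|_2+(1+t)^{5/4}\big(\|\varphi_t+c_g\varphi_\xi\|_2+\|\br\|_X\big)\lesssim\zeta(t).
\end{equation}
Insert \eqref{e:A} and \eqref{e:B} into Lemma~\ref{l:nl}. The slowest products decay with exponents $\frac34+\frac34$ and $\frac14+\frac54$, both equal to $\frac32$. Hence
\[
\zeta(t)\le E_0+C\zeta(t)^2\qquad\text{whenever }\zeta(t)\le1.
\]
At $t=0$ we have $\varphi=\varphi_t=0$ and $\br=\bw_0$, so Lemma~\ref{l:nl} gives $\zeta(0)\le E_0+CE_0^2$. If $\delta$ is small, continuity yields $\zeta\le2E_0$ on $[0,T_{\max})$. By \eqref{e:omega}, $\|\omega\bw\|_X\lesssim E_0(1+t)^{-1/4}$. Thus $T_{\max}=\infty$, and \eqref{e:A} and \eqref{e:B} hold for all $t\geq0$ with $E_0$ in place of $\zeta(t)$.

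Estimate \eqref{e:m3} is contained in \eqref{e:A}. From \eqref{e:B} and $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ we obtain, for each $j\ge1$,
\begin{equation}\label{e:C}
\|\varphi\|_\infty\lesssim\frac{E_0}{(1+t)^{1/2}},\qquad
\|\partial_\xi^j\varphi\|_\infty+\|\varphi_t\|_\infty\lesssim\frac{E_0}{1+t},\qquad
\|(\varphi_\xi,\varphi_t)\|_X\lesssim\frac{E_0}{(1+t)^{3/4}}.
\end{equation}
Together with \eqref{e:W} and \eqref{e:omega}, this gives $\|\omega\bw\|_\infty\lesssim E_0(1+t)^{-1/2}$.

\emph{Step 2: restricting the phase to the wake.} Set $\psi(\xi,t)=\chi(-\xi)\varphi(\xi,t)$. This function has the required regularity, support, and initial value, and \eqref{e:m1} follows from Step~1.

To prove \eqref{e:m2}, we show that $\varphi$ decays faster near the interface. Choose $\xi_0$ with $\uwt'(\xi_0)\ne0$. By \eqref{e:W}, at $\xi=\xi_0$,
\[
\uwt(\xi_0+\varphi)-\uwt(\xi_0)=\bw-\br-\bq(\xi_0+\varphi)\varphi_\xi.
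\]
The right-hand side is $\mathrm O(E_0(1+t)^{-1})$ by \eqref{e:A}--\eqref{e:C}. Since $\varphi$ is small, $|\varphi(\xi_0,t)|\lesssim E_0(1+t)^{-1}$. Integrating $\varphi_\xi$ from $\xi_0$ gives
\begin{equation}\label{e:D}
|\varphi(\xi,t)|\lesssim\frac{E_0\jx}{1+t}.
\end{equation}
The bounds on $\psi_\xi$ and $\psi_t$ in \eqref{e:m2} follow from \eqref{e:C} and \eqref{e:D}.

It remains to bound $\bv$. Since $\omega=1$ on the support of $\psi$, we have
\[
\bv=\begin{cases}
(\omega/\varrho)\,\bz-\big[\ufr(\xi+\psi)-\ufr(\xi)\big],&\xi\ge-1,\\[2pt]
\br+\bq(\xi+\varphi)\varphi_\xi-\big[\bd(\xi+\varphi)-\bd(\xi)\big],&\xi\le-1.
\end{cases}
\]
On $\xi\ge-1$, the factor $\omega/\varrho$ is bounded with all derivatives, and the bracket vanishes for $\xi\ge0$. On $\xi\le-1$, all derivatives of $\bd$ are $\mathrm O(\re^{\eta_0\xi})$. By \eqref{e:C} and \eqref{e:D}, both brackets are therefore $\mathrm O(E_0(1+t)^{-1})$ in $H^3$ on their half-lines. By \eqref{e:A}--\eqref{e:C}, the other terms are $\mathrm O(E_0(1+t)^{-3/4})$ in $X$ and $\mathrm O(E_0(1+t)^{-1})$ in $L^\infty$. This proves \eqref{e:m2}.
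\end{proof}

\section{Discussion}

\paragraph{Decay behind the interface.} The proof gives slightly more than Theorem~\ref{t:main}. By \eqref{e:A},
\[
\|\re^{\eta\xi}(\bu(t)-\ufr)\|_{H^3\times H^2}\lesssim E_0(1+t)^{-3/2}.
\]
So the rate $t^{-3/2}$ holds on every bounded interval, including intervals behind the interface, without any modulation.

\paragraph{Pure wave trains.} If one deletes $\bz$, $\bG$, and the term containing $\bd$, Proposition~\ref{p:wt} and Sections~\ref{s:scheme}--\ref{s:proof} prove nonlinear stability of the wave train itself, with phase $\varphi$. Only Hypothesis~\ref{h:1} is then needed, since the sign of $c_g$ enters only through Lemma~\ref{l:floq}.

\paragraph{Pushed fronts and selection.} Our argument depends on the forcing $\bG$ being integrable in time. For a pushed front, the interface converges to a translate, so the perturbation does not decay locally and the argument does not apply as it stands. That case is treated in \cite{ACR}. We also make no claim about the selection of pulled fronts from steep initial data.

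\end{document}
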